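\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\flux}{\operatorname{flux}}

\begin{document}

\begin{center}
{\bf\Large Irreducible Fermi Surfaces for Planar Periodic Graphs\\[4pt] with Any Number of Vertices per Period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}
We prove that an operator on a connected, planar, doubly periodic graph with $n$ vertices per period, positive coupling coefficients and an arbitrary complex periodic potential has an irreducible Fermi surface at all but at most $4\pi n^2$ energies. The order $n^2$ is optimal. The same conclusion holds in any periodic magnetic field whose total absolute flux per period is below a threshold depending only on $n$. For self-adjoint operators with $n=2$, we determine all complex coefficients for which the Fermi surface is reducible at every energy, and we find that the threshold is exactly $2\pi$. These results remove the two-vertex hypothesis from a theorem of Li and Shipman and settle the case that they left open.
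}}

\vspace{3ex}
\hrule
\vspace{1ex}

\section{Introduction}

The complex wavevectors at which a periodic operator has a Floquet mode of energy $E$ form its Fermi surface. When this surface is irreducible, an eigenfunction that a local defect creates at an energy $E$ inside a spectral band of a graph operator must have finite support~\cite{KV}. When it is reducible, unbounded support is possible~\cite{Sh}. For the discrete Laplacian on $\ZZ^2$ plus a potential with coprime periods, at most one energy has a reducible Fermi surface~\cite{Liu} (see \cite{GKT} for earlier work), and this exception can occur for a nonconstant real potential~\cite{BFL}. Criteria that cover the Lieb lattice and other families of graphs are given in~\cite{FLM,FLG}. For general periodic graphs, irreducibility of the Bloch variety, in which the energy is not fixed, has recently been characterized for generic coefficients~\cite{FL} and for generic potentials~\cite{DLi}.

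Li and Shipman~\cite{LS} asked whether planarity of the graph prevents reducibility. For self-adjoint operators with two vertices per period and positive coupling coefficients, they showed by computer algebra that it does, apart from finitely many energies. They also showed that, with two vertices and complex coefficients, only the graph of the tetrakis square tiling can be reducible at every energy. They found all the real examples on that graph and left the complex classification open.

In this paper the number $n$ of vertices per period is arbitrary, and the coefficients need not be generic. We bound the number of exceptional energies by $4\pi n^2$ and construct examples that have at least $n^2/4$ of them. The potential may be complex, the couplings need not be symmetric, and a weak magnetic field may be present. We also complete the classification for the tetrakis graph. The statements are in section~\ref{sec:theorems}.

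Besides \cite{LS}, the closest earlier work belongs to statistical mechanics. Kenyon, Okounkov and Sheffield \cite{KOS,KO} proved that the spectral curves of planar bipartite dimer models are Harnack curves, and Kenyon \cite[Theorem~1.4]{Ke} proved the same for planar massive Laplacians. For a real potential and symmetric positive couplings, the mere finiteness of the exceptional set can be deduced from Kenyon's theorem and the Bertini--Noether theorem, although we have not seen this consequence recorded. A complex potential or a magnetic field generally destroys the reality of the curve, and with it the Harnack property. Our main new tool, Lemma~\ref{lem:stable}, shows that irreducibility survives such perturbations, uniformly over the noncompact family of all Harnack curves whose Newton polygons have bounded area.

\section{Operators on planar periodic graphs and their Fermi surfaces}

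Throughout, $\Gamma$ is a connected graph drawn in $\RR^2$ without crossings and invariant under the translations in $\ZZ^2$. It has finitely many orbits of edges and $n$ orbits of vertices, represented by $v_1,\dots,v_n$. It has no multiple edges and no loops; diagonal matrix elements are treated as a potential. The faces of $\Gamma$ are bounded open discs, so the quotient $G=\Gamma/\ZZ^2$ divides the torus $\RR^2/\ZZ^2$ into cells. The graph $G$ may have loops and multiple edges.

\subsection{Periodic operators}

A {\em periodic operator on $\Gamma$} acts on functions of the vertices by
\begin{equation}
(Af)(u)\;=\;V(u)f(u)+\sum_{v\sim u}a(u,v)f(v).
\end{equation}
The potential $V(u)\in\CC$ and the coupling coefficients $a(u,v)\in\CC^*=\CC\setminus\{0\}$ are invariant under $\ZZ^2$. We call $A$ {\em magnetic} if
\begin{equation}
a(u,v)=r(u,v)\,e^{i\theta(u,v)},\qquad r(u,v)>0,\qquad \theta(v,u)=-\theta(u,v)\in\RR ,
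\end{equation}
with $r$ and $\theta$ periodic. Symmetry of $r$ is not required. Thus all self-adjoint operators and all operators with positive couplings are magnetic.

The flux $\phi_F\in(-\pi,\pi]$ through a face $F$ is the sum of $\theta$ along the counterclockwise boundary of $F$, reduced modulo $2\pi$. The total absolute flux per period is
\begin{equation}
\flux(A)\;=\;\sum_{F\text{ a face of }G}|\phi_F| .
\end{equation}

\subsection{The Fermi surface}

For $z=(z_1,z_2)\in(\CC^*)^2$ and $m\in\ZZ^2$, put $z^m=z_1^{m_1}z_2^{m_2}$. On the functions that satisfy $f(v+m)=z^mf(v)$, the operator $A$ is represented by the $n\times n$ matrix
\[
\hat A(z)_{ij}\;=\;V(v_i)\,\delta_{ij}+\sum_{m\,:\;v_j+m\,\sim\, v_i}a(v_i,v_j+m)\,z^m .
\]
The {\em dispersion function} is
\begin{equation}
D(z,E)\;=\;\det\big(E-\hat A(z)\big)\;=\;\sum_{m\in\ZZ^2}D_m(E)\,z^m ,
\end{equation}
where each $D_m$ is a polynomial of degree at most $n$. The {\em Fermi surface} at $E\in\CC$ is the zero set of $D(\cdot,E)$ in $(\CC^*)^2$. We call it {\em irreducible} if $D(\cdot,E)$ is an irreducible element of the ring $\Lambda=\CC[z_1^{\pm1},z_2^{\pm1}]$. Otherwise we call $E$ {\em exceptional}. The units of $\Lambda$ are the monomials $cz^m$ with $c\ne0$. In particular, $E$ counts as exceptional if $D(\cdot,E)$ is zero, is a monomial, or has a repeated factor. For $h\in\Lambda$ we write $h=\sum h_mz^m$ and $h^*=\sum\bar h_mz^{-m}$.

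The {\em tetrakis graph} is the square grid, with $v_1=(0,0)$, together with the centers of the squares, with $v_2=(\frac12,\frac12)$. Each center is joined to the four corners of its square. The self-adjoint operators on this graph are given by
\begin{equation}\label{tetrakis}
\hat A(z)=\begin{bmatrix}\alpha&\beta^*\\ \beta&V_2\end{bmatrix},
\qquad
\begin{aligned}
\alpha&=V_1+a_1z_1+\bar a_1z_1^{-1}+a_2z_2+\bar a_2z_2^{-1},\\
\beta&=b_0+b_1z_1+b_2z_2+b_3z_1z_2,
\end{aligned}
\end{equation}
with $V_1,V_2\in\RR$ and $a_j,b_j\in\CC^*$.

\subsection{Theorems}\label{sec:theorems}

Theorem~\ref{thm:main} is the main result. Theorem~\ref{thm:laplacian} specializes it to weighted Laplacians.

\begin{theorem}[Fermi surfaces of planar graphs]\label{thm:main}
Let $A$ be a periodic operator, with any complex potential, on a connected planar doubly periodic graph $\Gamma$ with $n$ vertices per period. Then either (i) the Fermi surface is irreducible at all but at most $4\pi n^2$ energies $E\in\CC$, or (ii) it is irreducible at no more than finitely many energies.

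\smallskip
(a) If the coupling coefficients are positive, then (i) holds. More generally, there is a number $\varepsilon_n>0$, depending only on $n$, such that (i) holds whenever $A$ is magnetic and $\flux(A)<\varepsilon_n$. Moreover, for any fixed $r$ and $V$, (i) holds for all phases $\theta$ in an open set of full measure.

\smallskip
(b) Let $n=2$ and let $A$ be self-adjoint. Then (ii) holds if and only if $\Gamma$ is the tetrakis graph and, in the notation~\eqref{tetrakis},
\begin{equation}\label{family}
\beta=\beta_1(z_1)\,\beta_2(z_2),\qquad \alpha=V_2+\lambda\,\beta_1\beta_1^*-\lambda^{-1}\beta_2\beta_2^*
\end{equation}
for some polynomials $\beta_1,\beta_2$ of degree one and some real $\lambda\neq0$. In this case
\begin{equation}\label{split}
D=\big(E-V_2-\lambda\,\beta_1\beta_1^*\big)\big(E-V_2+\lambda^{-1}\beta_2\beta_2^*\big)
\end{equation}
and $\flux(A)=2\pi$. Thus, for self-adjoint operators with $n=2$, the optimal threshold in (a) is $2\pi$.

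\smallskip
(c) For every even $n$, there is a self-adjoint operator with positive couplings, on a graph of the above kind, whose Fermi surface is reducible at $n^2/4$ or more distinct real energies.
\end{theorem}

The threshold $\varepsilon_n$ does not depend on the graph, on the moduli of the couplings, or on the potential. It comes from a compactness argument, which does not give its value.

\begin{theorem}\label{thm:laplacian}
Let $\Gamma$ be as above, with periodic positive edge weights $c_{uv}$, periodic positive vertex masses $M_u$, and a periodic complex potential $W$. Let
\[
(Af)(u)=W(u)f(u)+\frac1{M_u}\sum_{v\sim u}c_{uv}\big(f(v)-f(u)\big).
\]
Then $A$ has at most $4\pi n^2$ exceptional energies. Moreover, $D(z,E)=P(E)\,\tilde D(z,E)$ with $P\in\CC[E]$ and $\tilde D$ irreducible in $\Lambda[E]$. That is, the Bloch variety is irreducible once its flat bands are removed.
\end{theorem}

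The first assertion is a case of Theorem~\ref{thm:main}(a). The second holds for every operator that satisfies (i). Indeed, an irreducible factor of $D$ that is not a unit times a polynomial in $E$ contains at least two different powers $z^m$ for all but finitely many $E$. So (i) forces $D$ to have exactly one such factor, counted with multiplicity.

\section{Reduction to polynomials with maximal amoeba}

We will compare $D(\cdot,E)$, at a single large energy, with the dispersion function of an operator that has positive couplings and no potential. This section prepares that comparison. We write $|X|$ for the area of $X\subset\RR^2$. For $0\ne f\in\Lambda$, the Newton polygon $N(f)$ is the convex hull of $\supp f=\{m:f_m\neq0\}$. It satisfies $N(pq)=N(p)+N(q)$.

\subsection{Cycle systems}

A {\em cycle} of $G$ is a closed directed walk that visits no vertex twice. Loops are included, and so is an edge between distinct vertices traversed forth and back. A {\em cycle system} $\sigma$ is a set, possibly empty, of vertex-disjoint cycles. Let $k(\sigma)$ be the number of its cycles, let $[\sigma]\in\ZZ^2$ be its homology class on the torus, and let $a(\sigma)$ be the product of the couplings along its directed edges. Expanding the determinant over permutations gives
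\begin{equation}\label{expansion}
D(z,E)\;=\;\sum_\sigma(-1)^{k(\sigma)}\,a(\sigma)\,z^{[\sigma]}\prod_{v\notin\sigma}\big(E-V(v)\big).
\end{equation}
Let $S_\Gamma$ be the set of all the classes $[\sigma]$, and let $N_\Gamma$ be its convex hull. Then $D_m=0$ for $m\notin S_\Gamma$. For $m\in S_\Gamma$, let $\nu_m$ be the least number of vertices in a system of class $m$, and let $\mathcal M_m$ be the set of systems of class $m$ with $\nu_m$ vertices.

\begin{lemma}\label{lem:cycles}
(a) For $m\in S_\Gamma$, with the convention $\gcd(0,0)=0$,
\begin{equation}\label{leading}
D_m(E)=(-1)^{\gcd(m_1,m_2)}\Big(\sum_{\sigma\in\mathcal M_m}a(\sigma)\Big)E^{\,n-\nu_m}+\text{lower powers of }E .
\end{equation}

(b) We have $0<|N_\Gamma|\le\pi n$, and $N_\Gamma$ contains at most $2\pi n+1$ lattice points.
\end{lemma}

\begin{proof}
(a) The set $\mathcal M_0$ consists of the empty system. Let $m\ne0$ and $\sigma\in\mathcal M_m$. No cycle of $\sigma$ has class zero, since such a cycle could be deleted. The cycles of $\sigma$ are therefore disjoint, homologically nontrivial, simple closed curves on the torus, and so their classes are $\pm\gamma$ for a single primitive $\gamma\in\ZZ^2$. Only one sign occurs, since two opposite cycles could be deleted. Hence $k(\sigma)=\gcd(m_1,m_2)$, and \eqref{leading} follows from~\eqref{expansion}.

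(b) Reversing the cycles shows that $N_\Gamma=-N_\Gamma$. Since $\Gamma$ is connected, every element of $\ZZ^2$ is the class of a closed walk in $G$, and hence a sum of classes of cycles. So $N_\Gamma$ is two-dimensional and has $0$ in its interior.

Take two systems, of classes $m$ and $m'$, and delete their cycles of class zero. Thicken the vertices of $G$ to discs and the edges to strips. The two systems can be drawn so that their strands are disjoint within each strip and are chords within each disc. A disc contains at most one chord of each system, so there are at most $n$ crossings. Their algebraic intersection number is $\det(m,m')$, and so $|\det(m,m')|\le n$. By bilinearity this holds for all $m,m'\in N_\Gamma$.

This means that $n^{-1}N_\Gamma$, rotated by a right angle, lies in the polar body $N_\Gamma^\circ$. The Blaschke--Santal\'o inequality $|N_\Gamma|\,|N_\Gamma^\circ|\le\pi^2$ for centrally symmetric convex bodies now gives $|N_\Gamma|\le\pi n$. By Pick's formula, a lattice polygon $N$ with $I$ interior lattice points has $2|N|+2-I$ lattice points in all, and here $I\ge1$.
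\end{proof}

The potential does not appear in the leading coefficient in~\eqref{leading}. This is the reason that it may be arbitrary in Theorem~\ref{thm:main}.

\subsection{Maximal polynomials}

The {\em amoeba} $\Am(f)$ of $0\ne f\in\Lambda$ is the image of its zero set under $z\mapsto(\log|z_1|,\log|z_2|)$. The {\em Ronkin function} $R_f(x)$ is the mean of $\log|f|$ over the torus $|z_1|=e^{x_1}$, $|z_2|=e^{x_2}$. It is convex on $\RR^2$, and we denote its Monge--Amp\`ere measure by $\mu_f$. We rely on two published theorems. The first is due to Passare and Rullg\aa rd \cite{PR}; see also \cite[\S3]{MR}.

\medskip\noindent
{\bf Theorem A.} {\em The measure $\mu_f$ is supported in $\Am(f)$, has total mass $|N(f)|$, and satisfies $\mu_f\ge\pi^{-2}dx$ on $\Am(f)$. In particular, $|\Am(f)|\le\pi^2|N(f)|$.}

\medskip
We call $f$ {\em maximal} if $|\Am(f)|=\pi^2|N(f)|$. The second theorem is the Harnack property of dimer spectral curves, in its formulation by areas; see \cite{KOS} and \cite[Theorem~1, \S2.1.4 and \S2.2.3]{KO}.

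\medskip\noindent
{\bf Theorem B.} {\em Let a planar bipartite graph and its coloring be $\ZZ^2$-periodic, with equally many black and white vertices per period. Give its edges periodic nonzero real weights whose product around each face with $2k$ sides has sign $(-1)^{k+1}$. Let $K(z)$ be the Floquet matrix of the weighted adjacency operator from black to white vertices. If $\det K$ is not identically zero, then it is maximal.}

\medskip
Maximality is plainly preserved by multiplication by a monomial, by rescaling of $z_1$ and $z_2$, and by the monomial changes of variables given by $GL(2,\ZZ)$. The next lemma records two further properties, which are familiar from the theory of Harnack curves.

\begin{lemma}\label{lem:maximal}
(a) If $f$ is maximal and $|N(f)|>0$, then $f$ is irreducible.

(b) If maximal polynomials $f^k$, all supported in one finite set, converge to $f\ne0$, then $f$ is maximal.
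\end{lemma}

\begin{proof}
(a) Suppose that $f=pq$ and that neither factor is a monomial. Since $N(p)+N(q)$ is two-dimensional, there are nonparallel segments in $N(p)$ and $N(q)$. The mixed area of these two polygons is therefore positive. By Theorem~A,
\[
|\Am(f)|\le|\Am(p)|+|\Am(q)|\le\pi^2\big(|N(p)|+|N(q)|\big)<\pi^2|N(f)| ,
\]
which is a contradiction.

(b) By Theorem~A, a polynomial $h$ is maximal if and only if $\mu_h\le\pi^{-2}dx$ on $\RR^2$. The plurisubharmonic functions $\log|f^k|$ are locally uniformly bounded above and converge almost everywhere to $\log|f|$. They therefore converge in $L^1_{\rm loc}$ \cite[Theorem~3.2.12]{Ho}. Hence $R_{f^k}\to R_f$ in $L^1_{\rm loc}$, and locally uniformly by convexity. Monge--Amp\`ere measures converge weakly under locally uniform convergence of convex functions~\cite{RT}. So $\mu_f\le\pi^{-2}dx$.
\end{proof}

\subsection{Positive couplings at high energy}

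For symmetric couplings, the next lemma is a case of Kenyon's theorem \cite[Theorem~1.4]{Ke}. The proof follows a known route: a Doob transform, as in \cite[\S5.3]{Rey}, and then Temperley's correspondence for directed graphs \cite{KPW,Sun}. We include it in order to have the exact statement that we need.

\begin{lemma}\label{lem:positive}
Let $A^+$ have positive couplings $r(u,v)$ and zero potential, and let $D^+$ be its dispersion function. If $E$ is real and exceeds the spectral radius of $\hat A^+(1,1)$, then $D^+(\cdot,E)$ is maximal.
\end{lemma}

\begin{proof}
Note that $D^+(\cdot,E)\neq0$, since it does not vanish at $(1,1)$. By inserting vertices and edges into the faces, extend $\Gamma$ to a periodic triangulation of the plane without loops or multiple edges. Give the new edges the coupling $t>0$. As $t\to0$, the new spectral radius tends to the old one, and the new dispersion function tends to a power of $E$ times $D^+$. By Lemma~\ref{lem:maximal}(b), we may therefore assume that $\Gamma$ is a triangulation.

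For $x\in\RR^2$, let $\rho(x)$ be the Perron eigenvalue of the nonnegative irreducible matrix $\hat A^+(e^{x_1},e^{x_2})$. It is continuous in $x$. It is also unbounded, because a cycle $\sigma$ of length $l$ and class $m\ne0$ gives $\rho(x)^l\ge r(\sigma)e^{m\cdot x}$. Choose $x$ with $\rho(x)=E$. The Perron vector gives a positive function $h$ with $A^+h=Eh$ and $h(v+m)=e^{m\cdot x}h(v)$. The numbers $c(u,v)=r(u,v)h(v)/h(u)$ are positive and periodic. The operator $H=h^{-1}(E-A^+)h$ satisfies
\begin{equation}\label{doob}
(Hf)(u)=\sum_{v\sim u}c(u,v)\big(f(u)-f(v)\big),\qquad
\det\hat H(z)=D^+(e^{x_1}z_1,e^{x_2}z_2,E).
\end{equation}

Let $C_0,C_1,C_2$ be the spaces of finite linear combinations of vertices, oriented edges, and faces of $\Gamma$, with boundary maps $\partial_1,\partial_2$. They are free $\Lambda$-modules on which $z^m$ acts as translation by $m$. By Euler's formula on the torus, $C_0\oplus C_2$ and $C_1$ have the same rank. With $[u,v]=-[v,u]$ denoting the edge from $u$ to $v$, define
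\[
J:C_0\to C_1,\quad Ju=\sum_{v\sim u}c(u,v)\,[u,v],\qquad\qquad K=(J,\partial_2):C_0\oplus C_2\to C_1 .
\]
The matrix of $-\partial_1J$ is the transpose of $\hat H(z)$.

The map $K$ is the weighted adjacency operator of a planar bipartite graph. Its white vertices are the edges of $\Gamma$, its black vertices are the vertices and faces of $\Gamma$, and adjacency means incidence. Its faces are the quadrilaterals $(u,e,F,e')$, where $e$ and $e'$ are the two sides of the triangle $F$ at its vertex $u$. Orient $e$ and $e'$ away from $u$; this does not affect the product of the four weights. The two weights at $u$ are then positive. The two weights at $F$ are $1$ and $-1$, because $F$ lies to the left of one edge and to the right of the other. So the sign condition of Theorem~B holds.

At each point $z\neq(1,1)$, the evaluated complex $0\to C_2(z)\to C_1(z)\to C_0(z)\to0$ is exact, since the homology of the torus with coefficients in a nontrivial rank-one local system vanishes. Near such a point, choose a holomorphic right inverse $s$ of $\partial_1$. Then $J-s\,\partial_1J$ takes values in the image of $\partial_2$, so that
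\[
\det K=\tau\,\det(\partial_1J),\qquad \tau=\det(s,\partial_2)\ne0 .
\]
Thus the rational function $\det K/\det\hat H$ has neither zeros nor poles along any curve in $(\CC^*)^2$, and so it is a monomial. The lemma now follows from Theorem~B and~\eqref{doob}.
\end{proof}

\subsection{Uniform stability of irreducibility}

Irreducibility is an open condition among polynomials with a given Newton polygon. The point of the next lemma is that, around maximal polynomials, one relative error works for all of them, however widely their coefficients differ in size. The passage from a cell to its neighbors in the proof resembles the use of chains of faces in~\cite{FLG}.

\begin{lemma}\label{lem:stable}
For every $B>0$ there is $\eta(B)\in(0,1)$ with the following property. If $f$ is maximal, $0<|N(f)|\le B$, and $g\in\Lambda$ satisfies
\[
|g_m-f_m|\le\eta(B)\,|f_m|\qquad\text{for all }m\in\ZZ^2,
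\]
then $g$ is irreducible.
\end{lemma}

\begin{proof}
Suppose not. Then for each $k\ge2$ there are a maximal $f^k$ with $0<|N(f^k)|\le B$ and a product $g^k=p^kq^k$ of two non-monomials such that $|g^k_m-f^k_m|\le|f^k_m|/k$ for all $m$. (Superscripts are indices.) In particular, $\supp g^k=\supp f^k$.

\smallskip
{\em Step 1: fixing the supports.} A lattice polygon of positive area contains a lattice triangle of area $\frac12$. After a monomial change of variables and multiplication by a monomial, $N(f^k)$ thus contains $(0,0)$, $(1,0)$ and $(0,1)$. The bound on its area then confines it to $[-2B,2B]^2$. After moving a monomial from $p^k$ to $q^k$, we have $0\in\supp p^k$, and the supports of both factors are then bounded too. Pass to a subsequence along which the supports of $f^k$, $p^k$ and $q^k$ do not depend on $k$, and put $N=N(f^k)$.

For $0\ne h\in\Lambda$ and $x\in\RR^2$, set
\[
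T_h(x)=\max_{m\in\supp h}\big(\log|h_m|+m\cdot x\big),\qquad h^{[x]}(z)=e^{-T_h(x)}\,h(e^{x_1}z_1,e^{x_2}z_2).
\]
The largest coefficient of $h^{[x]}$ has modulus one. By compactness, the largest coefficient of the product of two such normalized polynomials, with supports in a fixed finite set, is bounded away from $0$ and $\infty$. Since $|T_{g^k}-T_{f^k}|\le\log2$, it follows that
\begin{equation}\label{additive}
T_{p^k}(x)+T_{q^k}(x)=T_{f^k}(x)+O(1),\qquad\text{uniformly in $k$ and $x$.}
\end{equation}

\smallskip
{\em Step 2: one limit for each cell.} For each $x$, take the convex hull of the exponents that attain the maximum in $T_{f^k}(x)$. These hulls are the projections of the upper faces of the convex hull of the points $(m,\log|f^k_m|)\in\RR^3$. They therefore form a face-to-face subdivision of $N$. There are finitely many possibilities, so we may assume that the subdivision does not depend on $k$. By a cell we mean a two-dimensional member of it. For each cell $Q$ there is a point $x^k_Q$ such that
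\begin{equation}\label{vertex}
T_{f^k}(x_Q^k)=\log|f^k_s|+s\cdot x_Q^k\qquad\text{for every vertex $s$ of $Q$.}
\end{equation}
Along a further subsequence, the normalizations of $f^k,p^k,q^k$ at $x_Q^k$ converge, for every cell $Q$, to nonzero polynomials $f_Q,p_Q,q_Q$. We have $N(f_Q)\supset Q$, so $f_Q$ is irreducible by Lemma~\ref{lem:maximal}. By \eqref{additive}, and because $g^k_m/f^k_m\to1$ on the support, $f_Q$ is a nonzero constant times $p_Qq_Q$. Hence exactly one of $p_Q$ and $q_Q$ is a monomial.

\smallskip
{\em Step 3: it is always the same factor.} Interchanging $p$ and $q$ if necessary, suppose that for one cell the polynomial $q_Q$ is a constant multiple of $z^j$, where $j\in\ZZ^2$. Call a cell {\em good} if it has this property with the same $j$. If $Q$ is good and $s$ is a vertex of $Q$, then
\begin{equation}\label{inside}
s-j\in\supp p_Q\subset\supp p^k .
\end{equation}
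Let $Q'$ be any cell that has this $s$ as a vertex. Consider the coefficient of $z^{s-j}$ in the normalization of $p^k$ at $x^k_{Q'}$ and the coefficient of $z^j$ in that of $q^k$. By \eqref{additive} and \eqref{vertex}, their product has modulus
\[
\frac{|p^k_{s-j}\,q^k_j|}{|f^k_s|}\;e^{O(1)} .
\]
The fraction does not depend on $Q'$, and the choice $Q'=Q$ shows that it is bounded away from zero. Both coefficients have modulus at most one, so neither tends to zero. Hence $s-j\in\supp p_{Q'}$ and $j\in\supp q_{Q'}$.

If $Q'$ shares an edge with a good cell, this applies to both endpoints of the edge. Then $p_{Q'}$ is not a monomial, so $q_{Q'}$ is one, and $Q'$ is good. Any two cells are joined by a chain of cells sharing edges, so all cells are good.

Each vertex of $N$ is a vertex of some cell, so \eqref{inside} gives $N-j\subset N(p^k)$. Since $N=N(p^k)+N(q^k)$, the polygon $N(q^k)$ is a single point. This contradicts the choice of $q^k$.
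\end{proof}

\section{Irreducible and reducible Fermi surfaces}

\subsection{The two alternatives in Theorem~\ref{thm:main}}\label{sec:alternatives}

We use Ruppert's method \cite{Ru}, which detects factors by closed differential forms and counts the reducible members of a family by a minor; see also \cite{Gao,BC}. We prove a version for Laurent polynomials.

Let $N$ be the convex hull of a finite subset of $\ZZ^2$, and suppose that it contains $\ell\ge3$ lattice points. Let $\Lambda_N$ be the $\ell$-dimensional space of Laurent polynomials supported in $N$, and put $\delta_j=z_j\,\partial/\partial z_j$. For $f\in\Lambda_N$, define the linear map
\[
\mathsf M_f:\Lambda_N\times\Lambda_N\to\Lambda_{2N},\qquad
\mathsf M_f(g_1,g_2)=f\,(\delta_2g_1-\delta_1g_2)-g_1\,\delta_2f+g_2\,\delta_1f .
\]
When $f\neq0$, its kernel is identified with the space of closed forms
\begin{equation}\label{forms}
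\omega=\frac1f\Big(g_1\frac{dz_1}{z_1}+g_2\frac{dz_2}{z_2}\Big),\qquad g_1,g_2\in\Lambda_N .
\end{equation}

\begin{lemma}\label{lem:ruppert}
If $f$ is irreducible and $N(f)=N$, then $\dim\ker\mathsf M_f=3$. If $f\in\Lambda_N$ is not irreducible, then $\dim\ker\mathsf M_f\ge4$.
\end{lemma}

\begin{proof}
Let $f$ be irreducible with $N(f)=N$, and let $\omega$ be a closed form of type~\eqref{forms}. Near a smooth point of the curve $f=0$, take local coordinates $(f,t)$ and write $\omega=(X\,df+Y\,dt)/f$ with $X$ and $Y$ holomorphic. Closedness says that $Y=f\,(\partial_fY-\partial_tX)$. Thus $Y=fY_1$ with $Y_1$ holomorphic, and then $\partial_tX=f\,\partial_fY_1$. So $\omega$ has at most a logarithmic pole, and its residue $X|_{f=0}$ is locally constant.

The smooth part of an irreducible curve is connected, so the residue is a constant $\kappa$. Then $\omega-\kappa\,df/f$ has no pole along the curve, which means that $f$ divides $g_j-\kappa\,\delta_jf$ for $j=1,2$. These two polynomials are supported in $N=N(f)$, so the quotients are constants. Therefore $dz_1/z_1$, $dz_2/z_2$ and $df/f$ form a basis of the kernel.

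Now suppose that $f$ is not irreducible. If $f=0$, then $\mathsf M_f=0$. Otherwise, the following closed forms are of type~\eqref{forms}, and together with $dz_1/z_1$ and $dz_2/z_2$ they are linearly independent.
\begin{itemize}
\item If $f=cz^s$: the $\ell-1\ge2$ forms $d(z^{m-s})$ with $m\in N\cap\ZZ^2$ and $m\ne s$.
\item If $f$ has non-associate irreducible factors $p$ and $q$: the forms $dp/p$ and $dq/q$.
\item If $p^2$ divides $f$ for an irreducible $p$: the forms $dp/p$ and $d(z^s/p)$, for one $s\in\supp p$.
\end{itemize}
In the last two cases, the condition on supports follows from the additivity of Newton polygons, and independence follows by comparing poles.
\end{proof}

We can now prove that (i) or (ii) holds. Let $N\subset N_\Gamma$ be the convex hull of $\{m:D_m\ne0\}$, and let $\ell$ be its number of lattice points. The Newton polygon of $D(\cdot,E)$ equals $N$ for all but finitely many $E$. If (ii) fails, there is therefore an energy $E_0$ such that
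\begin{equation}\label{witness}
D(\cdot,E_0)\ \text{ is irreducible and has Newton polygon }N .
\end{equation}

We claim that \eqref{witness} implies (i). It certainly implies $\ell\geq2$. If $\ell=2$, then $N$ is a primitive segment, and the exceptional energies are the at most $2n$ roots of the two nonzero polynomials $D_m$.

If $\ell\ge3$, Lemma~\ref{lem:ruppert} provides a minor of $\mathsf M_{D(\cdot,E)}$ of order $2\ell-3$ that is nonzero at $E_0$ and vanishes at every exceptional energy. The entries of this minor are polynomials in $E$ of degree at most $n$. By Lemma~\ref{lem:cycles}(b), the number of exceptional energies is at most
\begin{equation}\label{count}
n\,(2\ell-3)\;\le\;n\,(4\pi n-1)\;<\;4\pi n^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(a): Positive couplings and weak fields}

Let $\eta=\eta(\pi n)$ be given by Lemma~\ref{lem:stable}, and set $\varepsilon_n=\eta/n$. Let $A$ be magnetic with $\flux(A)<\varepsilon_n$. This includes the case of positive couplings, in which the flux is zero.

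We first make the phases small. The boundaries of the faces of $G$ traverse each edge once in each direction, so $\sum_F\phi_F\in2\pi\ZZ$. Since $\flux(A)<2\pi$, this sum is zero. Choose a spanning tree of the dual graph of $G$. There is an antisymmetric real function $\theta'$ on the directed edges of $G$, vanishing on the edges not crossed by the tree, whose sum around each face $F$ is $\phi_F$. Its value on a crossed edge is, up to sign, the sum of the $\phi_F$ over one of the two parts into which that edge cuts the tree. Hence $|\theta'|\le\flux(A)/2$.

The product of $e^{i(\theta-\theta')}$ around every face is $1$. Its product along any closed walk of $G$ of class $m$ is therefore $\chi^m$, for a fixed $\chi\in(\CC^*)^2$. By \eqref{expansion}, replacing $\theta$ with $\theta'$ only rescales the variables $z_1$ and $z_2$ in $D$. So we may assume that $|\theta|\le\eta/(2n)$ on all edges.

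Let $A^+$ have the couplings $r=|a|$ and zero potential. A cycle system has at most $n$ directed edges, so $|a(\sigma)-r(\sigma)|\le\frac\eta2\,r(\sigma)$. Apply \eqref{leading} to both $A$ and $A^+$. Since all the $r(\sigma)$ are positive, we obtain for each $m\in S_\Gamma$
\[
\lim_{E\to+\infty}\left|\frac{D_m(E)}{D^+_m(E)}-1\right|
=\frac{\big|\sum_{\sigma\in\mathcal M_m}\big(a(\sigma)-r(\sigma)\big)\big|}{\sum_{\sigma\in\mathcal M_m}r(\sigma)}\;\le\;\frac\eta2 .
\]
For $m\notin S_\Gamma$, both $D_m$ and $D_m^+$ vanish. Thus, for a sufficiently large real $E_0$, the polynomials $f=D^+(\cdot,E_0)$ and $g=D(\cdot,E_0)$ both have support $S_\Gamma$, and $|g_m-f_m|\le\eta|f_m|$ for all $m$.

By Lemma~\ref{lem:positive}, $f$ is maximal, and by Lemma~\ref{lem:cycles}(b), $0<|N(f)|\le\pi n$. Lemma~\ref{lem:stable} now shows that $g$ is irreducible. This is \eqref{witness} with $N=N_\Gamma$, and (i) follows.

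For the last assertion of (a), fix $r$ and $V$. Take the energy $E_0$ and the minor of section~\ref{sec:alternatives} that belong to $\theta=0$ and $N=N_\Gamma$. For every $\theta$, the dispersion function is supported in $N_\Gamma$, so the same minor is defined. Its value at $E_0$ is a trigonometric polynomial in $\theta$ that is nonzero at $\theta=0$, and its zero set is therefore closed and of measure zero. Off this set, the minor is a nonzero polynomial in $E$ that vanishes at all exceptional energies, and \eqref{count} applies. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b): The tetrakis graph with complex coefficients}

By \cite[Theorem~1]{LS}, a self-adjoint operator with $n=2$ has only finitely many exceptional energies unless $\Gamma$ is the tetrakis graph. (The formulas in \cite[\S4]{LS} also show that $D(\cdot,E)$ is zero or a monomial for at most finitely many $E$.) So let $A$ be given by \eqref{tetrakis}. Shifting the energy, we may take $V_2=0$, so that
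\[
D=E^2-E\alpha-\beta\beta^* .
\]

If \eqref{family} holds, then multiplying out gives \eqref{split}, and hence (ii). To find the fluxes, write $\beta_1=s_0+s_1z_1$ and $\beta_2=t_0+t_1z_2$. Then $a_1=\lambda s_1\bar s_0$ and $a_2=-\lambda^{-1}t_1\bar t_0$. The products of the couplings around the two triangles with a horizontal side are $\lambda|s_0s_1t_j|^2$, $j=0,1$. Around the other two triangles they are $-\lambda^{-1}|t_0t_1s_j|^2$. So two faces carry flux $\pi$ and two carry none, and $\flux(A)=2\pi$.

Conversely, assume (ii). Write $(z,w)$ for $(z_1,z_2)$, and put $\beta=p(z)+q(z)w$ and $\alpha_1=V_1+a_1z+\bar a_1z^{-1}$. With the convention $E^*=E$,
\begin{equation}\label{TL}
D=T-Lw-L^*w^{-1},\qquad T=E^2-E\alpha_1-pp^*-qq^*,\qquad L=a_2E+qp^* .
\end{equation}
Let $L'$ be the analogue of $L$ with the roles of $z$ and $w$ exchanged. The four coefficients of $z^{\pm1}w^{\pm1}$ in $D$ are nonzero constants. So the Newton polygon of $D(\cdot,E)$ is $[-1,1]^2$ for every $E$.

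\smallskip
{\bf Case 1: $L$ or $L'$ divides $D$ in $\Lambda[E]$.} By symmetry, assume that $L$ does. Then $D=(E-u)(E-v)$, where $u=-qp^*/a_2$ depends only on $z$ and $v\in\Lambda$. The factor $E-u$ already contains both $z$ and $z^{-1}$, so $v$ depends only on $w$. Comparing powers of $E$ gives
\[
u(z)+v(w)=\alpha,\qquad u(z)\,v(w)=-\beta\beta^* .
\]
By unique factorization, the second equation forces $\beta=\beta_1(z)\beta_2(w)$. It then gives $u=\lambda\beta_1\beta_1^*$ and $v=-\lambda^{-1}\beta_2\beta_2^*$ for some $\lambda\in\CC^*$. Since $\alpha=\alpha^*$, the polynomial $u-u^*=(\lambda-\bar\lambda)\beta_1\beta_1^*$ equals $v^*-v$ and is therefore constant. As $\beta_1\beta_1^*$ is not constant, $\lambda$ is real. This proves~\eqref{family}.

\smallskip
{\bf Case 2: neither $L$ nor $L'$ divides $D$.} We show that this is impossible. The polynomial $L$ is irreducible, because it has degree one in $E$ and a constant leading coefficient. It does not divide both $T$ and $L^*$. So the set
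\[
Z=\{(z,E): D(z,w,E)=0\text{ for all }w\}=\{L=L^*=T=0\}
\]
is finite. The same is true with $z$ and $w$ exchanged. Hence, for all but finitely many $E$, no non-monomial factor of $D(\cdot,E)$ depends on one variable only.

By (ii), there are then infinitely many $E$ for which
\begin{equation}\label{bilinear}
zw\,D=\big(f_0(z)+f_1(z)w\big)\big(g_0(z)+g_1(z)w\big)
\end{equation}
with polynomials $f_j,g_j$ of degree at most one. The products of this form make up a Zariski closed set, namely the cone over the image of $\mathbb P^3\times\mathbb P^3$ under multiplication. So \eqref{bilinear} holds for every $E$. Consequently, for every $E$,
\[
\Delta(z,E):=T^2-4LL^*=z^{-2}(f_0g_1-f_1g_0)^2
\]
is the square of a Laurent polynomial $S$ in $z$.

For real $E$, the function $\Delta$ is real on the circle $|z|=1$. There the product of the real-analytic functions $\operatorname{Re}S$ and $\operatorname{Im}S$ vanishes, so one of them vanishes identically. Thus
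\[
\Delta(z,E)\,\Delta(z',E)\ge0\qquad\text{for all }E\in\RR\text{ and }|z|=|z'|=1 .
\]
It follows that the real roots of odd multiplicity of the monic quartic $\Delta(z,\cdot)$ are the same for all $z$ on the unit circle.

We now locate these roots. Fix $z$ on the unit circle, outside the finite projection of $Z$, and let $w$ run over the unit circle. For real $E$, the values of $D$ fill the interval $[\,T-2|L|,\,T+2|L|\,]$. So $\Delta(z,E)\le0$ exactly when $E$ is an eigenvalue of the Hermitian matrix $\hat A(z,w)$ for some $w$. Since $\det\hat A=-|\beta|^2\le0$, the lower and upper eigenvalues sweep out intervals $[e_1,e_2]$ and $[e_3,e_4]$ with $e_2\le0\le e_3$. Neither interval is a single point, by the choice of $z$. There are two possibilities.
\begin{itemize}
\item If $e_2<e_3$, then $\Delta(z,\cdot)$ has the four simple roots $e_1,\dots,e_4$.
\item If $e_2=e_3=0$, then $\Delta(z,\cdot)$ changes sign exactly at $e_1$ and $e_4$. At $E=0$, the number $T+2|L|=\max_w(-|\beta|^2)$ is zero. So $0$ is also a root, necessarily a double one.
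\end{itemize}
In both situations, the sum of all four roots equals the sum of the real roots of odd multiplicity. It is therefore independent of $z$. But \eqref{TL} gives $\Delta=E^4-2\alpha_1(z)E^3+\cdots$, so this sum is $2\alpha_1(z)$, which is not constant because $a_1\neq0$. This contradiction excludes Case~2. \qed

\section{Sharpness: Reducible Fermi surfaces}

The first example shows that the bound on the number of exceptional energies has the right order. The second shows that the restriction on the flux cannot be dropped.

\subsection{Proof of Theorem~\ref{thm:main}(c): Quadratically many exceptional energies}

Let $n=2k$. Delete the horizontal edges of the tetrakis graph, and take $\ZZ\times k\ZZ$ as the period lattice. The resulting graph is connected and planar and has $n$ vertices per period. For $j=1,\dots,k$, give the vertical edges between heights $j$ and $j+1$ the coupling $j$ in both directions, and give the grid vertices at height $j$ the potential $jU$, where $U>0$ is large. Give the centers potential $0$ and all edges at the centers coupling $1$.

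For $E\ne0$, eliminate the centers by a Schur complement and put $t=(1+z_1)(1+z_1^{-1})/E$. This gives
\[
D(z,E)=E^k\det\big(E-\mathsf J(t,z_2)\big),
\]
where $\mathsf J(t,z_2)$ is the Floquet matrix of the $k$-periodic Jacobi operator with diagonal entries $jU+2t$ and off-diagonal entries $j+t$. The only terms of this determinant that involve $z_2$ come from the two cycles that run once around the period. Hence, for a polynomial $\Theta$,
\begin{equation}\label{jacobi}
D(z,E)=E^k\Big(\Theta(t,E)-(z_2+z_2^{-1})\prod_{j=1}^k(j+t)\Big).
\end{equation}

Fix $l\in\{1,\dots,k\}$, and let $E\ne0$ be an eigenvalue of the real symmetric matrix $\mathsf J(-l,1)$. Then $\Theta(-l,E)=0$. Choose $\zeta\in\CC^*$ with $(1+\zeta)(1+\zeta^{-1})=-lE$. By \eqref{jacobi}, $z_1-\zeta$ divides $D(\cdot,E)$. The quotient contains both $z_2$ and $z_2^{-1}$, so the Fermi surface at $E$ is reducible.

The matrix $\mathsf J(-l,1)$ equals $U\operatorname{diag}(1,\dots,k)$ plus a matrix that is independent of $U$ and has all diagonal entries equal to $-2l$. By first-order perturbation theory, its eigenvalues are
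\[
jU-2l+O(1/U),\qquad j=1,\dots,k .
\]
For large $U$, the $k^2=n^2/4$ numbers obtained from all the pairs $(j,l)$ are distinct and nonzero. \qed

\subsection{Reducibility at total flux $2\pi$}

Take an operator that satisfies \eqref{family}, with dispersion function $D$. To each of its vertices attach $l$ new vertices of degree one, with coupling $1$ and potential $0$. The graph stays planar, it has $n=2l+2$ vertices per period, and the total absolute flux is still $2\pi$. For $E\neq0$, the new dispersion function is $E^{2l}D(z,E-l/E)$, which is reducible by~\eqref{split}. Hence the threshold in Theorem~\ref{thm:main}(a) cannot exceed $2\pi$ for any even $n$. We do not know whether the threshold can be taken equal to $2\pi$, or even independent of $n$, in general.

\end{document}
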